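\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Scattering lumps, rogue waves and solitons of arbitrary order for a modified Hietarinta equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known lumps and line rogue waves of the (2+1)-dimensional modified Hietarinta equation are travelling waves generated by quadratic functions. We show that this equation, although it fails the three-soliton test, contains a two-parameter family of quartic reductions of the KP hierarchy. Each quadratic solution then becomes the first member of a sequence of explicit positive polynomial solutions of degree $n(n+1)$. Apart from one exceptional spectral value, the higher members are not travelling waves: they split into $n(n+1)/2$ lumps that separate like $|t|^{1/3}$, or into as many curved rogue waves. We also determine all nondegenerate $N$-soliton solutions of Hirota's form, and prove that there are no polynomial multi-lump solutions with different velocities.

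\textbf{Key words:} Lump solutions, Rogue waves, Hietarinta equation, KP hierarchy\\
\textbf{MSC codes:} 35C08; 35Q51; 37K10
\end{abstract}

\section{Introduction}

A lump is a nonsingular rational wave that decays in every spatial direction. In the KP-I equation, lumps of different velocities pass through each other \cite{MZ,SA}, while lumps of equal asymptotic velocity scatter anomalously and separate like a fractional power of time \cite{GPS,YY}. Single lumps also occur in many nonintegrable equations, where they come from positive quadratic solutions of a Hirota bilinear equation \cite{MaZhou}. If the spatial part of the quadratic function has rank one, the result is a line rogue wave, which decays in time. The quadratic method gives no information on the interaction of these waves.

Hietarinta's equation was found in a search for bilinear equations with three-soliton solutions \cite{Hie}, and Shi recently proved that it satisfies the $N$-soliton condition for all $N$ \cite{Shi}. Extensions to 2+1 dimensions were studied in \cite{BM,ManZ,Src}, and multiple lump waves were reported for a generalized Hietarinta-type equation in \cite{ISO}. We consider the extension of Manukure, McAnally, Zhou, Rowland and Pantano \cite{Src}, who found its quadratic lumps and line rogue waves. Their solutions, like the solitons supplied by Shi's theorem, depend on only two linear combinations of $x,y,t$.

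We construct solutions that depend on all three variables, and determine which interactions are possible.
\begin{itemize}
\item The equation contains a two-parameter family of reduced KP hierarchies (Theorem~\ref{emb}).
\item Its three-soliton condition is a product of two determinants. This gives a necessary and sufficient condition for $N$-soliton solutions (Theorem~\ref{sol}).
\item Every solution in \cite{Src} has explicit nonsingular analogues of every order, under the same parameter conditions. We find their asymptotic behavior uniformly in space and time (Theorems~\ref{lump}, \ref{asy} and \ref{rog}).
\item The leading form of any polynomial solution has at most three finite slopes. This excludes multi-lumps with different velocities in every degree (Theorem~\ref{rig}).
\end{itemize}

That a nonintegrable bilinear equation may contain an integrable one was observed by Ramani \cite{Ram}; see also \cite{Shi}. Our determinants adapt the rogue wave constructions of \cite{OY,YB}, and the Yablonskii--Vorob'ev patterns below are known for KP-I from Yang and Yang \cite{YY}. The new ingredient is the identity \eqref{key}, which makes these methods applicable to the present equation.

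\section{The modified Hietarinta equation and the KP hierarchy}

The equation introduced in \cite{Src} is
\begin{equation}\label{pde}
6u_xu_{xx}+u_{xxxx}+3u_tu_{tt}+3u_{tx}v_{tt}+u_{xttt}+\alpha u_{xx}+\beta u_{tx}+\gamma u_{tt}-u_{xy}=0,\qquad v_x=u .
\end{equation}
It is solved by $v=2\ln f$ and $u=2(\ln f)_x$ whenever
\begin{equation}\label{bil}
P(D)f\cdot f=0,\qquad P=D_x^4+D_xD_t^3+\alpha D_x^2+\beta D_xD_t+\gamma D_t^2-D_xD_y .
\end{equation}
Without the last term this is Hietarinta's equation, up to a linear change of variables. For $s\in\mathbb C$ put
\[
\ell_s=x+st+(\alpha+\beta s+\gamma s^2)y .
\]
For real $\alpha,\beta,\gamma$, call $(s,\mu)$ \emph{admissible} if
\begin{equation}\label{adm}
\Im s>0,\qquad \mu>0,\qquad \gamma=-12\mu^2\,(1+|s|^2\Re s).
\end{equation}
Up to a constant factor, the solutions of \cite{Src} are
\begin{equation}\label{quad}
f=|\ell_s-z_0|^2+\rho^2,\qquad \rho=\frac1{2\mu\Im s},\qquad z_0\in\mathbb C .
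\end{equation}
In the notation of that paper, $s$ or $\bar s$ equals $(a_3+ia_7)/(a_1+ia_5)$, and the conditions imposed there amount to \eqref{adm} with $\gamma\ne0$. The solution is a lump if
\[
\sigma:=\beta+2\gamma\Re s
\]
is nonzero, and a line rogue wave if $\sigma=0$.

Let $\tau(t_1,t_2,\dots)$ be a tau function of the KP hierarchy. This means \cite{JM} that
\begin{equation}\label{gen}
\sum_{j\ge0}h_j(-2\mathbf y)\,h_{j+1}(\tilde D)\exp\Big(\sum_r y_rD_r\Big)\tau\cdot\tau=0
\end{equation}
identically in $\mathbf y$, where $D_r=D_{t_r}$, $\tilde D=(D_1,D_2/2,D_3/3,\dots)$ and $\sum h_j(\mathbf y)\epsilon^j=\exp\sum y_r\epsilon^r$. Monomials of odd degree in the $D_r$ act trivially and will be dropped.

The first derivatives of \eqref{gen} at $\mathbf y=0$ show that $2h_{r+1}(\tilde D)-D_1D_r$ annihilates $\tau\cdot\tau$. For $r=3,4$ these operators are multiples of
\[
K_4=D_1^4+3D_2^2-4D_1D_3,\qquad K_5=D_1^3D_2+2D_2D_3-3D_1D_4 .
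\]
The second derivatives, combined with the case $r=6$, give the annihilating operators $F_{jk}=h_{j+1}(\tilde D)D_k+h_{k+1}(\tilde D)D_j-D_1D_6$ for $j+k=6$:
\begin{align*}
F_{15}&=\tfrac1{48}D_1^5D_2+\tfrac12D_2D_5+\tfrac16D_1^2D_2D_3+\tfrac1{48}D_1D_2^3+\tfrac18D_1^3D_4-\tfrac56D_1D_6,\\
F_{24}&=\tfrac1{120}D_1^5D_2+\tfrac15D_2D_5+\tfrac16D_1^2D_2D_3+\tfrac18D_1D_2^3+\tfrac16D_1^3D_4+\tfrac13D_3D_4-D_1D_6,\\
F_{33}&=\tfrac12D_1^2D_2D_3+\tfrac12D_3D_4-D_1D_6 .
\end{align*}
Hence $\tau\cdot\tau$ is also annihilated by
\[
K_7:=\tfrac{12}7(5F_{24}-2F_{15}-F_{33})=D_1D_2^3+D_1^3D_4+2D_3D_4-4D_1D_6 .
\]
These members of the hierarchy are classical; compare \cite[Appendix 1]{JM}.

Now choose complex numbers $\lambda\ne0$, $a$, $b$ with
\begin{equation}\label{con}
\gamma=6\lambda^2(2+b),
\end{equation}
and substitute
\begin{equation}\label{times}
t_1=\lambda(x+\alpha y),\quad t_2=\tfrac\lambda2(t+\beta y),\quad t_3=\lambda^3(4+3b)y,\quad t_4=\tfrac34\lambda^3ay,\quad t_6=\tfrac12\lambda^3y,
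\end{equation}
with all other $t_r$ equal to zero. The chain rule gives
\begin{align}
8\lambda^{-4}P&=8D_1^4+D_1D_2^3+12(2+b)D_2^2-(32+24b)D_1D_3-6aD_1D_4-4D_1D_6\notag\\
&=K_7+2aK_5+(8+4b)K_4-(D_1^3+2D_3)(D_4+2aD_2+4bD_1).\label{key}
\end{align}
The last product annihilates $\tau\cdot\tau$ if $\tau$ is an eigenfunction of
\[
\mathcal D=\partial_{t_4}+2a\,\partial_{t_2}+4b\,\partial_{t_1}.
\]
This proves our basic result.

\begin{theorem}\label{emb}
Assume \eqref{con}. If $\tau$ is a KP tau function and $\mathcal D\tau$ is a constant multiple of $\tau$, then the substitution \eqref{times} turns $\tau$ into a solution of \eqref{bil}.
\end{theorem}

For given $\alpha,\beta,\gamma$, the parameters $\lambda$ and $a$ are free. We shall write
\[
\xi(p)=\sum_r t_rp^r,\qquad \Lambda(p)=\tfrac14p^4+\tfrac a2p^2+bp .
\]
Then $\mathcal D\xi(p)=4\Lambda(p)$, and under \eqref{times}
\begin{equation}\label{xip}
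\xi'(p)=\lambda\big(\ell_p+3\lambda^2p^2\Lambda'(p)\,y\big).
\end{equation}

\section{Soliton solutions}

In this section all parameters may be complex. Let $\varphi_j=k_j(x+s_jt+\omega_jy)$ with $k_j\ne0$, and let $\mathbf p_j$ be the gradient of $\varphi_j$. The dispersion relation $P(\mathbf p_j)=0$ reads
\[
\omega_j=\alpha+\beta s_j+\gamma s_j^2+k_j^2(1+s_j^3).
\]
Call $\mathbf p_1,\dots,\mathbf p_N$ \emph{nondegenerate} if they satisfy this relation and $P(\mathbf p_i\pm\mathbf p_j)\ne0$ for $i\ne j$. We ask when Hirota's function \cite{Hir}
\begin{equation}\label{nsol}
f=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i<j,\ i,j\in I}A_{ij}\ \prod_{j\in I}C_je^{\varphi_j},\qquad A_{ij}=-\frac{P(\mathbf p_i-\mathbf p_j)}{P(\mathbf p_i+\mathbf p_j)},
\end{equation}
solves \eqref{bil} for all amplitudes $C_j$. The answer involves the vectors
\[
\mathbf X_j=(1,\ s_j,\ \omega_j),\qquad \mathbf Y_j=(s_j,\ s_j^3-2,\ 3s_jk_j^2+2\gamma).
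\]

\subsection{Sufficient conditions}

Suppose that all $\mathbf Y_j$ lie in a plane through the origin. Assume first that the last two coefficients in the equation of the plane are nonzero. For suitable $\lambda\neq0$ and $a$, that equation is $3sk^2+2\gamma=-12\lambda^2(s^3-2+as)$. With $b$ defined by \eqref{con}, it becomes
\begin{equation}\label{curve}
sk^2+4\lambda^2(s^3+as+b)=0 .
\end{equation}
This says that $p_j=s_j+k_j/(2\lambda)$ and $q_j=s_j-k_j/(2\lambda)$ satisfy $\Lambda(p_j)=\Lambda(q_j)$.

Applying Theorem~\ref{emb} to $1+e^{\xi(p)-\xi(q)}$, we see that the gradient of $\xi(p)-\xi(q)$ is a zero of $P$ whenever $\Lambda(p)=\Lambda(q)$. It follows that $\xi(p_j)-\xi(q_j)=\varphi_j$. It also follows that $p_i\ne q_j$, since otherwise the pair $(p_j,q_i)$ would give $P(\mathbf p_i+\mathbf p_j)=0$. The KP $N$-soliton tau function with these exponents, whose phase factors are
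\begin{equation}\label{kpf}
\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)},
\end{equation}
is annihilated by $\mathcal D$ and therefore solves \eqref{bil}. The coefficient of $C_iC_j$ in \eqref{bil} shows that \eqref{kpf} equals $A_{ij}$. Thus \eqref{nsol} is a solution.

Any other plane is a limit of planes of this kind. Its equation is a nonzero polynomial in $(s,k)$, so each of its zeros is a limit of zeros of the nearby equations. By continuity, \eqref{nsol} is again a solution.

Suppose next that all $\mathbf X_j$ lie in a plane through the origin. If all $s_j$ are equal, the $\mathbf Y_j$ are coplanar too. Otherwise $\omega_j=\omega'+\omega''s_j$ for some constants $\omega',\omega''$, and \eqref{bil} reduces to Hietarinta's equation in $x+\omega'y$ and $t+\omega''y$. For all complex values of its coefficients, that equation satisfies Hirota's $N$-soliton condition on its whole dispersion curve. This is due to Hietarinta \cite{Hie} for $N=3$ and to Shi \cite[Theorem 9.23]{Shi} for all $N$. So \eqref{nsol} is a solution here as well. Shi's theorem, whose proof is partly computer-assisted, is used nowhere else in this paper.

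\subsection{Necessary conditions}

Put $d_{ij}=(s_i-s_j)^2$, $c_{ij}=1+s_i^2s_j$, $e_{ij}=\frac12(c_{ij}+c_{ji})$ and
\[
U_{ij}=3k_i^2c_{ij}+3k_j^2c_{ji}-\gamma d_{ij},\qquad g_1=1+\tfrac14s_1(2s_2s_3+s_1s_2+s_1s_3),
\]
with $g_2,g_3$ defined cyclically. Expanding $P$, we find
\begin{gather*}
P(\mathbf p_i\pm\mathbf p_j)=\pm k_ik_j(U_{ij}\pm6k_ik_je_{ij}),\\
P(\mathbf p_1+\mathbf p_2+\mathbf p_3)=\sum_{i<j}P(\mathbf p_i+\mathbf p_j)+12k_1k_2k_3\sum_jk_jg_j .
\end{gather*}
The coefficient of $C_1C_2C_3$ in $P(D)f\cdot f$ is a nonzero multiple of the average, over the signs $\varepsilon_j=\pm1$, of
\[
P(\varepsilon_1\mathbf p_1+\varepsilon_2\mathbf p_2+\varepsilon_3\mathbf p_3)\prod_{i<j}(U_{ij}-6\varepsilon_i\varepsilon_jk_ik_je_{ij}).
\]
By the two expansions, this average is $36k_1^2k_2^2k_3^2\,\mathcal S$, where
\[
\mathcal S=\sum_{\rm cyc}\Big(U_{23}^2e_{12}e_{13}-2g_1e_{23}U_{12}U_{13}+12k_1^2g_1U_{23}e_{12}e_{13}-36k_2^2k_3^2e_{12}e_{13}e_{23}^2\Big).
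\]
We claim that
\begin{equation}\label{fac}
\mathcal S=\tfrac34\det(\mathbf X_1,\mathbf X_2,\mathbf X_3)\,\det(\mathbf Y_1,\mathbf Y_2,\mathbf Y_3).
\end{equation}
Fix generic $s_1,s_2,s_3$. Then $\mathcal S$ is a quadratic form in $(k_1^2,k_2^2,k_3^2,\gamma)$, and the determinants are linear forms in these variables. Their coefficients of $k_1^2$ are
\[
(s_3-s_2)(1+s_1^3)\qquad\text{and}\qquad 6(s_3-s_2)s_1e_{23},
\]
and cyclically for $k_2^2,k_3^2$. So the two forms are not proportional, and nondegenerate data are dense in the kernel of each. By the sufficient conditions with $N=3$, $\mathcal S$ vanishes on both kernels, and is therefore a multiple of the product. Its coefficient of $k_1^4$ is
\begin{align*}
9e_{23}\big(c_{13}^2e_{12}+c_{12}^2e_{13}-2g_1c_{12}c_{13}\big)
&=\tfrac92e_{23}\big[(c_{13}-c_{12})^2+s_1(s_2c_{13}-s_3c_{12})^2\big]\\
&=\tfrac92e_{23}\,s_1(1+s_1^3)(s_2-s_3)^2 .
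\end{align*}
This fixes the factor $3/4$ and proves \eqref{fac}. For later use we record the coefficient of $\gamma^2$ in \eqref{fac}:
\begin{equation}\label{long}
\sum_{\rm cyc}\big(d_{23}^2e_{12}e_{13}-2g_1e_{23}d_{12}d_{13}\big)=\tfrac32\,d_{12}d_{13}d_{23}\,(s_1+s_2+s_3).
\end{equation}

Now let \eqref{nsol} be a solution for all amplitudes. By \eqref{fac}, for every triple of indices either the $\mathbf X$'s or the $\mathbf Y$'s are dependent. The $\mathbf X_j$ are pairwise independent. Indeed, $\mathbf X_i=\mathbf X_j$ would give $(k_i^2-k_j^2)(1+s_i^3)=0$, and then one of the numbers $P(\mathbf p_i\pm\mathbf p_j)=\pm3k_ik_j(1+s_i^3)(k_i\pm k_j)^2$ would vanish.

Suppose that the $\mathbf Y_j$ are not coplanar, say $\mathbf Y_1,\mathbf Y_2,\mathbf Y_3$ are independent. Then $\mathbf X_1,\mathbf X_2,\mathbf X_3$ span a plane. If some $\mathbf X_m$ lay outside it, $\mathbf Y_m$ would lie in each of the three planes spanned by two of $\mathbf Y_1,\mathbf Y_2,\mathbf Y_3$. This forces $\mathbf Y_m=0$, which is impossible. We have obtained a complete criterion.

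\begin{theorem}\label{sol}
For nondegenerate wave vectors, \eqref{nsol} solves \eqref{bil} for all amplitudes if and only if
\[
\operatorname{rank}(\mathbf X_1,\dots,\mathbf X_N)\le2\qquad\text{or}\qquad\operatorname{rank}(\mathbf Y_1,\dots,\mathbf Y_N)\le2 .
\]
\end{theorem}

For real $\alpha,\beta,\gamma$, the second family contains real nonsingular solutions for every $N$. Take $\lambda$ imaginary, $a$ real, $C_j>0$, and distinct large real $s_j$ in \eqref{curve}. Then $k_j$ is real, $q_j=\bar p_j$, and \eqref{kpf} is positive. On \eqref{curve}, $\omega$ grows like $s^5$, so for $N\ge3$ the wave vectors are in general not coplanar.

\section{Lump solutions}

\subsection{Positive solutions of every order}

Let $\alpha,\beta,\gamma$ be real and let $(s,\mu)$ be admissible. We choose the reduction so that $s$ and $\bar s$ are critical points of $\Lambda$:
\[
\lambda=i\mu,\qquad \Lambda'(p)=(p-s)(p-\bar s)(p+s+\bar s).
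\]
Then $a$ and $b=2|s|^2\Re s$ are real, and \emph{condition \eqref{con} is exactly the equation in \eqref{adm}}. Write $z=\ell_s$ and $\Lambda_2=\frac12(s-\bar s)(2s+\bar s)\ne0$. Define power series $\zeta(\epsilon)=s+\epsilon+\cdots$ and $\eta(\epsilon)$ by
\[
\Lambda(\zeta(\epsilon))=\Lambda(s)+\Lambda_2\epsilon^2,\qquad \eta=\frac{\zeta-s}{\zeta-\bar s}=\eta_1\epsilon+\cdots,\qquad \eta_1=\frac1{s-\bar s}.
\]
Let $\phi(\epsilon)=\sum_{r=1}^n\phi_r\epsilon^{2r-1}$ with arbitrary $\phi_r\in\mathbb C$, and let $[\epsilon^r]$ denote the coefficient of $\epsilon^r$. Using the times \eqref{times}, define an $n\times2n$ matrix $G$ and a polynomial $f_n(x,y,t)$ by
\begin{equation}\label{fn}
G_{j\nu}=[\epsilon^{2j-1}]\,(1-\eta)\,\eta^\nu e^{\xi(\zeta)-\xi(s)+\phi},\qquad f_n=\det(GG^*),
\end{equation}
where $1\le j\le n$ and $0\le\nu\le2n-1$.

We use the standard Gram solutions of the KP hierarchy \cite{MOS,Hir}: if $\mathcal A_j$ and $\mathcal B_k$ are constant coefficient differential operators in $p$ and $q$ respectively, then $\det\big(\mathcal A_j\mathcal B_k\,\frac{e^{\xi(p)-\xi(q)}}{p-q}\big)$ is a tau function for any fixed $p\ne q$. Let $\bar\zeta,\bar\eta,\bar\phi$ be the series with conjugate coefficients, in a second variable $\delta$. For arbitrary KP times, put
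\[
\mathcal M_{jk}=[\epsilon^{2j-1}\delta^{2k-1}]\ \frac{s-\bar s}{\zeta-\bar\zeta}\ e^{\xi(\zeta)-\xi(\bar\zeta)+\phi+\bar\phi}.
\]
Then $\det\mathcal M$ is a tau function of this type. By the choice of $\zeta$,
\[
\tfrac14\mathcal D\mathcal M_{jk}=(\Lambda(s)-\Lambda(\bar s))\mathcal M_{jk}+\Lambda_2\mathcal M_{j-1,k}-\bar\Lambda_2\mathcal M_{j,k-1},\qquad \mathcal M_{0k}=\mathcal M_{j0}=0 .
\]
The last two terms do not contribute to the derivative of the determinant. Hence $\det\mathcal M$ is an eigenfunction of $\mathcal D$, and Theorem~\ref{emb} applies.

The times \eqref{times} are purely imaginary, and
\[
\frac{s-\bar s}{\zeta-\bar\zeta}=\frac{(1-\eta)(1-\bar\eta)}{1-\eta\bar\eta}=(1-\eta)(1-\bar\eta)\sum_{\nu\ge0}\eta^\nu\bar\eta^\nu .
\]
Therefore $\mathcal M=e^{\xi(s)-\xi(\bar s)}GG^*$. Multiplication by the exponential of a linear function preserves solutions of \eqref{bil}, so $f_n$ is a solution.

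By the Cauchy--Binet formula, $f_n$ is the sum of the squared moduli of the maximal minors of $G$. The minor with columns $1,3,\dots,2n-1$ is triangular and equals $\eta_1^{n^2}$. Thus $f_n$ is bounded below by a positive constant.

To describe the other minors, write
\[
(1-\eta)e^{\xi(\zeta)-\xi(s)+\phi}=\exp\sum_{r\ge1}T_r\epsilon^r .
\]
The $T_r$ are affine functions of $x,y,t$, and $T_1=\lambda z+\text{const}$ by \eqref{xip}. Removing the $T_r$ with even $r$ multiplies $G$ on the left by a unitriangular matrix, which leaves the maximal minors unchanged. After this step $G=SH$, where
\[
S_{j\nu}=h_{2j-1-\nu}(T_1,0,T_3,0,\dots),\qquad H_{\nu'\nu}=[\epsilon^{\nu'}]\eta^\nu ,
\]
and $h_r=0$ for $r<0$. The constant matrix $H$ is lower triangular, with diagonal entries $\eta_1^\nu$.

Give $T_r$ weight $r$ and put $M=n(n+1)/2$. The minor of $S$ with columns $\nu_1<\dots<\nu_n$ has weight $n^2-\sum\nu_k$. Weight $M$ occurs only for the Wronskian $\Theta(T_1,T_3,\dots)$ of $h_1,h_3,\dots,h_{2n-1}$ in $T_1$, and weight $M-1$ only for $\partial\Theta/\partial T_1$. The coefficient of $T_1^M$ in $\Theta$ is nonzero, because these $h_r$ have distinct degrees in $T_1$. Consequently, up to a constant factor and terms of weight at most $M-2$, the vector of maximal minors of $G$ is
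\begin{equation}\label{minors}
\Big(\Theta,\ \eta_1\frac{\partial\Theta}{\partial T_1},\ 0,\dots,0\Big)\quad\text{evaluated at }\big(\lambda(z-z_0),T_3,T_5,\dots\big).
\end{equation}
Here the multiple of $\partial\Theta/\partial T_1$ in the first entry has been absorbed in the constant $z_0$. Since $|\eta_1|=\mu\rho$, we have proved the following.

\begin{theorem}\label{lump}
For every admissible $(s,\mu)$, every $n\ge1$ and all $\phi_1,\dots,\phi_n\in\mathbb C$, the function $f_n$ in \eqref{fn} is a positive polynomial solution of \eqref{bil}, whose leading form is a positive multiple of $|z|^{n(n+1)}$. For $n=1$ it is a multiple of \eqref{quad}. If $\sigma\ne0$, then $u_n=2(\ln f_n)_x$ is a nonsingular rational solution of \eqref{pde} that tends to $0$ as $x^2+y^2\to\infty$, for each $t$.
\end{theorem}

The last assertion holds because $\Im z=(t+\sigma y)\Im s$, so that $z$ is a complex coordinate on the $(x,y)$-plane when $\sigma\ne0$.

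\subsection{Anomalous scattering}

The wave \eqref{quad} is constant along the line $z=0$ in $\mathbb R^3$, so we compute $T_3$ on this line. There $\ell_p=\gamma y(p-s)(p-\bar s)$, and \eqref{xip} becomes
\[
\xi'(p)=3\lambda^3y\,\chi(p)\Lambda'(p),\qquad \chi(p)=p^2+\frac{2(2+b)}{p+s+\bar s}.
\]
Since $\Lambda'(\zeta)\,d\zeta=2\Lambda_2\epsilon\,d\epsilon$, the coefficient of $\epsilon^3$ in $\xi(\zeta)$ is $2\lambda^3\Lambda_2\chi'(s)y=-\frac43\lambda^3\kappa y$, where
\begin{equation}\label{kappa}
\kappa=\frac{3(s-\bar s)\,(2-4s^3-3s^2\bar s)}{2(2s+\bar s)} .
\end{equation}
For $s=|s|e^{i\vartheta}$, the imaginary part of $4s^3+3s^2\bar s=2$ gives $16\cos^2\vartheta=1$, and the real part then gives $-8|s|^3\cos\vartheta=2$. So $\kappa$ vanishes only at
\[
s_*=\frac{-1+i\sqrt{15}}4 .
\]
Assume $s\ne s_*$. Let $\theta=y$, or, if $\sigma\ne0$, let $\theta$ be either $y$ or $-t/\sigma$. In each case $\theta=y$ on the line $z=0$. Hence $(\Re z,\Im z,\theta)$ are coordinates on $\mathbb R^3$, and $T_3+\frac43\lambda^3\kappa\theta$ is an affine function of $z,\bar z$.

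Up to a constant factor, $\Theta(w,-\frac43,0,\dots)$ is the $n$th Yablonskii--Vorob'ev polynomial \cite{KO}. Its $M$ roots $w_1,\dots,w_M$ are simple \cite{FOU}, and by weighted homogeneity they are permuted by multiplication by cube roots of unity. Put
\[
z_j=z_0+w_j(\kappa\theta)^{1/3},\qquad Q=\prod_{j=1}^M(z-z_j),\qquad R=1+|z|+|\theta|^{1/3}.
\]
Give $z,\bar z$ degree $1$ and $\theta$ degree $3$. Then $T_1$ has degree $1$ and every $T_r$ has degree at most $3$. Replacing $T_3$ by $-\frac43\lambda^3\kappa\theta$, and $T_5,T_7,\dots$ by zero, changes \eqref{minors} only in degrees at most $M-2$. Thus $f_n$ is a constant multiple of $|F|^2$, where
\[
F=(Q,\ \rho\,\partial_zQ,\ 0,\dots,0)+E,\qquad E,\ E_x=O(R^{M-2}).
\]

Let $R$ be large, let $z_j$ be a root nearest to $z$, and put $Z=z-z_j$. For $k\ne j$, the distance $|z-z_k|$ is comparable to $R$. This is clear if $|z|$ exceeds a large multiple of $1+|\theta|^{1/3}$. Otherwise $|\theta|^{1/3}$ is comparable to $R$, and we use $2|z-z_k|\ge|z_j-z_k|$. So $Q_j=\prod_{k\neq j}(z-z_k)$ has size $R^{M-1}$, and
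\[
\frac F{Q_j}=(Z,\rho,0,\dots,0)+O\Big(\frac{1+|Z|}R\Big),\qquad \frac{F_x}{Q_j}=(1,0,\dots,0)+O\Big(\frac{1+|Z|}R\Big).
\]
It follows that $u_n=4\Re\langle F_x,F\rangle/|F|^2=L(Z)+O(1/R)$, where
\[
L(Z)=\frac{4\Re Z}{|Z|^2+\rho^2}
\]
is the profile generated by \eqref{quad}. The terms $L(z-z_k)$ with $k\ne j$ are $O(1/R)$. Since $R$ is bounded only on bounded sets, this proves the estimate below on all of $\mathbb R^3$.

\begin{theorem}\label{asy}
If $s\ne s_*$, then, uniformly on $\mathbb R^3$,
\begin{equation}\label{split}
u_n=\sum_{j=1}^{n(n+1)/2}L\big(z-z_0-w_j(\kappa\theta)^{1/3}\big)+O\Big(\frac1{1+|z|+|\theta|^{1/3}}\Big).
\end{equation}
For $n\ge2$, the solution $u_n$ is not constant along any direction of $\mathbb R^3$.
\end{theorem}

To see the last statement, note that by \eqref{split}, $u_n\to0$ along every line on which $z$ is not constant. Invariance in such a direction would force $u_n\equiv0$. Invariance in the remaining direction would make $u_n$ a function of $z$ that vanishes at infinity. But some $w_j$ is nonzero, and $u_n\to2/\rho$ at the points $z=z_j+\rho$, which tend to infinity with $\theta$.

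For $\sigma\ne0$ take $\theta=-t/\sigma$. Then \eqref{split} describes $n(n+1)/2$ copies of the lump of \cite{Src}, at mutual distances of order $|t|^{1/3}$. The outgoing pattern is the incoming one reflected through its center.

\subsection{Lumps of different velocities}

All the lumps in \eqref{split} have the same asymptotic velocity. A collision of lumps with different velocities, as in KP-I, would have a leading form divisible by $|\ell_s|^2|\ell_{s'}|^2$, with $s\ne s'$ in the upper half-plane. We now show that this is impossible. Let $\gamma\ne0$, and let $f$ be any nonzero complex polynomial solution of \eqref{bil}, with leading form $f_0$.

The function $V=\ln f$ satisfies
\begin{equation}\label{V}
\Box V+\mathcal QV+6\,\mathcal N(V,V)=0,
\end{equation}
where $\Box=\alpha\partial_x^2+\beta\partial_x\partial_t+\gamma\partial_t^2-\partial_x\partial_y$, $\mathcal Q=\partial_x^4+\partial_x\partial_t^3$, and
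\[
\mathcal N(V,W)=V_{xx}W_{xx}+\tfrac12(V_{xt}W_{tt}+V_{tt}W_{xt}).
\]
Write $\ell_j=\ell_{s_j}$. In the notation of Section 3, functions $\psi,\chi$ of one variable satisfy $\Box\psi(\ell_j)=0$ and
\begin{equation}\label{waves}
\Box\big[\psi(\ell_j)\chi(\ell_k)\big]=-\gamma d_{jk}\,\psi'\chi',\qquad \mathcal N\big(\psi(\ell_j),\chi(\ell_k)\big)=e_{jk}\,\psi''\chi'' .
\end{equation}
Each slope $s_i$ has adapted coordinates $(\ell,T,Y)$, with $\ell=\ell_i$, in which
\[
\ell_s=\ell+(s-s_i)T+\gamma(s-s_i)^2Y,\qquad \Box=\gamma\partial_T^2-\partial_\ell\partial_Y .
\]
The form $\gamma y$ is treated as the slope $\infty$, using the family $s^{-2}\ell_s$ and the local parameter $1/s$. Note that $\mathcal Q\ln y=0$ and $\mathcal N(\ln y,\cdot)=0$.

\emph{Step 1: the leading form.} Expand $V=V_0+V_1+\cdots$ formally, where $V_0=\ln f_0$ and $V_J$ is homogeneous of degree $-J$. Then $\Box V_0=0$. For an irreducible factor $g$ of $f_0$, the double pole of this equation shows that the symbol of $\Box$ vanishes at $\nabla g$ whenever $g=0$. If $g$ is linear, it is therefore a multiple of $y$ or of some $\ell_s$. Otherwise, by projective biduality, $g$ is a multiple of the dual conic $T^2-4\gamma\ell Y$. But then $\Box\ln g$ is a nonzero multiple of $1/g$, which no other factor can cancel. Hence
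\begin{equation}\label{top}
f_0=C\,y^{n_0}\ell_1^{n_1}\cdots\ell_m^{n_m},
\end{equation}
with distinct $s_1,\dots,s_m$ and $n_1,\dots,n_m\ge1$. Assume $m\ge3$. Let $\mathcal R$ be the ring of rational functions with poles only on $f_0=0$; it contains $V_J$ for $J\ge1$.

\emph{Step 2: reduction of poles.} Call the functions $\partial_s^r\ell_s^{-J}|_{s=s_i}$ \emph{elementary waves} at $s_i$. They are annihilated by $\Box$. Suppose that $W\in\mathcal R$ is homogeneous of degree $-J<0$, with leading pole $c(T,Y)\ell^{-p}$, and that $\Box W$ has a pole of order at most $p$ on $\ell=0$. Then $c_Y=0$, so $c$ is a multiple of $T^{p-J}$. No other factor of $f_0$ restricts to a multiple of $T$, so $p\ge J$. Subtracting a multiple of an elementary wave then lowers $p$. This has two consequences:
\begin{itemize}
\item[(a)] if $\Box W=0$, then $W$ is a linear combination of elementary waves;
\item[(b)] if $\Box W$ has at most a double pole on $\ell=0$, then $W$ can be modified, without changing $\Box W$, to have at most a simple pole there.
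\end{itemize}

\emph{Step 3: the terms of degrees $-3$, $-4$ and $-6$ in \eqref{V}.} By (a), $V_1$ is a combination of elementary waves. Solving $\Box V_2=-\mathcal QV_0-6\mathcal N(V_0,V_0)$ by \eqref{waves}, we get
\[
V_2=\sum_{1\le j<k\le m}\frac{n_jn_kB_{jk}}{\ell_j\ell_k}+\sum_{j=0}^mW_j,\qquad B_{jk}=\frac{12e_{jk}}{\gamma d_{jk}} .
\]
Here $W_0$ is a combination of elementary waves at $\infty$. For $j\ge1$ and any other index $k\ge1$, the function $W_j$ differs by elementary waves at $s_j$ from
\[
\frac{2n_j(1-n_j)(1+s_j^3)}{\gamma d_{jk}}\ \frac{\ell_k}{\ell_j^3}.
\]
In degree $-6$ we have
\[
\Box V_4=-\mathcal QV_2-12\,\mathcal N(V_0,V_2)-6\,\mathcal N(V_1,V_1).
\]
We sort the terms on the right by the number of slopes they involve.

Terms with one slope are combinations of $T^rY^{r'}\ell^{-6-r-r'}$ with $r,r'\ge0$. They lie in $\Box\mathcal R$, by induction on $r$.

Among the terms with two slopes, those that pair an elementary wave with a logarithm or with another elementary wave lie in $\Box\mathcal R$. This follows on differentiating the identity $\mathcal N(\psi,\chi)=-\Box\big[e_{jk}\psi'\chi'/(\gamma d_{jk})\big]$ with respect to the slopes. The remaining terms are combinations of $\ell_j^{-r}\ell_k^{r-6}$ with $1\le r\le5$. For $r=2,3,4$ they lie in $\Box\mathcal R$ by \eqref{waves}. The coefficient for $r=5$ is
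\[
24\,n_jn_kB_{jk}(1+s_j^3)\,\big[-1+n_j+(1-n_j)\big]=0 .
\]
Its three parts come from $\mathcal Q(\ell_j\ell_k)^{-1}$, $\mathcal N(\ln\ell_j,(\ell_j\ell_k)^{-1})$ and $\mathcal N(\ln\ell_k,\ell_k\ell_j^{-3})$. The case $r=1$ is symmetric.

The terms with three slopes $s_1,s_2,s_3$ add up to $n_1n_2n_3$ times
\[
24\sum_{\rm cyc}\frac{B_{23}}{\ell_1^2}\Big(\frac{e_{12}}{\ell_2^3\ell_3}+\frac{g_1}{\ell_2^2\ell_3^2}+\frac{e_{13}}{\ell_2\ell_3^3}\Big)
=-\Box\sum_{\rm cyc}\frac{B_{12}B_{13}}{\ell_1^2\ell_2\ell_3}+\sum_{\rm cyc}\frac{24g_1B_{23}-\gamma d_{23}B_{12}B_{13}}{(\ell_1\ell_2\ell_3)^2}.
\]
By \eqref{long}, the numerators in the last sum add up to $-216(s_1+s_2+s_3)/\gamma$. We conclude that
\begin{equation}\label{obs}
\sum_{1\le i<j<k\le m}n_in_jn_k\,\frac{s_i+s_j+s_k}{(\ell_i\ell_j\ell_k)^2}\in\Box\mathcal R .
\end{equation}

\emph{Step 4: the obstruction on one plane.} Use coordinates adapted to $s_1$ and put
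\[
\Gamma=\sum_{2\le j<k\le m}n_jn_k\,\frac{s_1+s_j+s_k}{(\ell_j\ell_k)^2}.
\]
By \eqref{obs} and (b), $\Gamma\ell^{-2}$ has the same polar part on $\ell=0$ as $\Box(c/\ell)$, for some $c(T,Y)$. Thus $\Gamma=c_Y$ and $\Gamma_\ell=\gamma c_{TT}$ on $\ell=0$, and so $\Box\Gamma=0$ there.

Restrict this equation to $\gamma Y=-1$, $T=r-\frac32s_1$, where $r$ is now a complex variable. Then $\ell_j=(s_j-s_1)(r-r_j)$ with $r_j=s_j+\frac12s_1$. With $m_j=n_j(s_j-s_1)^{-3}\ne0$, we obtain from \eqref{waves}
\[
\sum_{j,k\ge2}\frac{m_jm_k(r_j+r_k)(r_j-r_k)^2}{(r-r_j)^3(r-r_k)^3}=0 .
\]
The left side is $E_2E_0'-E_2'E_0$, where $E_p(r)=\sum_{j\ge2}m_jr_j^p(r-r_j)^{-2}$. Hence $E_2/E_0$ is constant. Its value at $r_j$ is $r_j^2$, so the distinct numbers $r_2,\dots,r_m$ all have the same square. Therefore $m=3$ and $r_2+r_3=0$.

\begin{theorem}\label{rig}
Let $\gamma\ne0$. The leading form of every nonzero polynomial solution of \eqref{bil} is of the form \eqref{top} with $m\le3$, and $s_1+s_2+s_3=0$ if $m=3$. In particular, it is never divisible by $|\ell_s|^2|\ell_{s'}|^2$ with $s\ne s'$ in the upper half-plane.
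\end{theorem}

\section{Rogue waves}

Now impose the rogue wave constraint $\sigma=0$ of \cite{Src}. Then
\[
z=x+(\alpha-\gamma|s|^2)y+st,\qquad \Im z=t\Im s ,
\]
and $u_1$ reaches its greatest height $2/\rho$ at the same instant for all $y$. For $s\ne s_*$ we apply \eqref{split} with $\theta=y$, fixing a value of $\kappa^{1/3}$ and taking $y^{1/3}$ real. At a given $y$, the $j$th term reaches the height $2/\rho$ at the time
\[
t^{(j)}(y)=\frac{\Im z_0+y^{1/3}\,\Im(w_j\kappa^{1/3})}{\Im s}.
\]
So the crest of each rogue wave is in general a curve in space-time.

Since $|L(Z)|\le4/|Z|$, the $j$th term is $O(1/|t-t^{(j)}(y)|)$, uniformly in $x$. If $\Im(w_j\kappa^{1/3})\ne0$, it therefore tends to zero as $|y|\to\infty$ with $t$ fixed. For bounded $y$, it tends to zero as $|x|\to\infty$. Together with the error bound in \eqref{split}, this gives the following.

\begin{theorem}\label{rog}
Let $\sigma=0$ and $s\ne s_*$. For every $n$ there is $c>0$ such that
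\[
\sup\big\{|u_n(x,y,t)|:\ x\in\mathbb R,\ |y|\le c|t|^3\big\}=O(1/|t|)\qquad\text{as } |t|\to\infty .
\]
If no $w_j\kappa^{1/3}$ is real, then also $u_n\to0$ as $x^2+y^2\to\infty$, for each $t$.
\end{theorem}

For $n=2$ we have $w_j^3=-4$, and the last hypothesis is simply $\kappa\notin\mathbb R$. Unlike a line rogue wave, such a solution is localized in both spatial directions at every instant. Its decay in time is not uniform on the whole plane, because peaks persist at $|y|$ of order $|t|^3$.

\section{Illustrative examples}

\subsection{Lump solutions}

Take $\gamma=-3$, $s=i$ and $\mu=\frac12$, with $\alpha,\beta$ arbitrary. Then $\rho=1$, $\kappa=6+3i$, $\zeta=i\sqrt{1-2i\epsilon}$ and
\[
z=x+(\alpha+3)y+i(t+\beta y).
\]
We expand in powers of $-i\epsilon$, which only multiplies the rows of $G$ by unimodular constants. For $n=2$, after the even $T_r$ are removed, the matrix is
\[
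\begin{pmatrix}T_1&\frac12&0&0\\[2pt] \frac16T_1^3+T_3&\frac14T_1^2-\frac12T_1+\frac58&\frac14T_1-\frac12&\frac18\end{pmatrix}.
\]
A suitable choice of $\phi$ gives $T_1=1-\frac z2$ and $T_3=\frac7{12}-\frac14\Re z+(1+\frac i2)y$. Summing the squared moduli of the minors and multiplying by $48^2$, we obtain the solution
\begin{equation}\label{ex}
f=\big|z^3-3\bar z+12(2+i)y\big|^2+9\,|z^2-4|^2+18\,|z|^2+81 .
\end{equation}
For $\beta\ne0$ and large $|t|$, it describes three lumps whose heights tend to $2$. They lie at bounded distance from the roots of $z^3=12(2+i)t/\beta$.

\subsection{Rogue waves}

For $\beta=0$, the same function \eqref{ex} gives three curved rogue waves. Since $\kappa$ is not real, $u$ decays in all spatial directions at each time, and it decays in time uniformly on every strip $|y|\le y_0$.

The rogue wave example of \cite{Src} has $\alpha=\beta=1$, $\gamma=-1$ and $s=\frac12(1+3i)$. Here \eqref{kappa} gives $\kappa=\frac{27}4(3+2i)$, so its second-order analogue has the same two properties.

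\section{Concluding Remarks}

Equation \eqref{bil} fails the three-soliton test, yet each of the two factors in \eqref{fac} carries solitons in arbitrary number. The first factor corresponds to Hietarinta's equation, and the second to quartic reductions of the KP hierarchy. The positivity condition of \cite{Src} is precisely the condition that the reduction attached to a lump be of KP-I type. This is why the same condition suffices at every order.

It was suggested in \cite{Src} that line rogue waves may be tied to the term $D_t^2$. They can occur without it. If $\beta=\gamma=0$, then $s=\frac12(-1+i\sqrt7)$ is admissible for every $\mu>0$, and
\[
f=(x+\alpha y)^2-(x+\alpha y)t+2t^2+\rho^2
\]
gives a line rogue wave of arbitrary height $2/\rho$.

Theorem~\ref{rig} restricts the leading forms of polynomial solutions, but we do not claim that \eqref{fn} contains every lump. For $s=s_*$, Theorem~\ref{lump} holds but the splitting formula \eqref{split} is not asserted. Finally, \eqref{key} uses the fact that $y$ enters only through $D_xD_y$, so it does not directly apply to the equations of \cite{BM,ManZ}, which contain $D_tD_y$.

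\begin{thebibliography}{99}
\bibitem{MZ} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Two-dimensional solitons of the Kadomtsev--Petviashvili equation and their interaction, Phys. Lett. A 63 (1977), 205.
\bibitem{SA} J. Satsuma and M. J. Ablowitz, Two-dimensional lumps in nonlinear dispersive systems, J. Math. Phys. 20 (1979), 1496.
\bibitem{GPS} K. A. Gorshkov, D. E. Pelinovsky and Yu. A. Stepanyants, Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev--Petviashvili equation, JETP 77 (1993), 237.
\bibitem{YY} B. Yang and J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev--Petviashvili I equation, arXiv:2110.00953.
\bibitem{MaZhou} W.-X. Ma and Y. Zhou, Lump solutions to nonlinear partial differential equations via Hirota bilinear forms, J. Differential Equations 264 (2018), 2633.
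\bibitem{Hie} J. Hietarinta, A search for bilinear equations passing Hirota's three-soliton condition. I. KdV-type bilinear equations, J. Math. Phys. 28 (1987), 1732.
\bibitem{Shi} Z. Shi, Towards the componentwise three-soliton conjecture: cones, collisions, soft momenta and graphs, arXiv:2611.22194.
\bibitem{BM} S. Batwa and W.-X. Ma, Lump solutions to a generalized Hietarinta-type equation via symbolic computation, Front. Math. China 15 (2020), 435.
\bibitem{ManZ} S. Manukure and Y. Zhou, A study of lump and line rogue wave solutions to a (2+1)-dimensional nonlinear equation, J. Geom. Phys. 167 (2021), 104274.
\bibitem{Src} S. Manukure, M. McAnally, Y. Zhou, D. Rowland and G. Pantano, Explicit lump and line rogue wave solutions to a modified Hietarinta equation, arXiv:2308.16191.
\bibitem{ISO} H. F. Ismael, T. A. Sulaiman and M. S. Osman, Multi-solutions with specific geometrical wave structures to a nonlinear evolution equation in the presence of the linear superposition principle, Commun. Theor. Phys., doi:10.1088/1572-9494/aca0e2.
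\bibitem{Ram} A. Ramani, Inverse scattering, ordinary differential equations of Painlev\'e-type, and Hirota's bilinear formalism, Ann. New York Acad. Sci. 373 (1981), 54.
\bibitem{OY} Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012), 1716.
\bibitem{YB} B. Yang and J. Yang, General rogue waves in the Boussinesq equation, J. Phys. Soc. Japan 89 (2020), 024003.
\bibitem{JM} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983), 943.
\bibitem{Hir} R. Hirota, \emph{The Direct Method in Soliton Theory}, Cambridge University Press, 2004.
\bibitem{MOS} S. Miyake, Y. Ohta and J. Satsuma, A representation of solutions for the KP hierarchy and its algebraic structure, J. Phys. Soc. Japan 59 (1990), 48.
\bibitem{KO} K. Kajiwara and Y. Ohta, Determinant structure of the rational solutions for the Painlev\'e II equation, J. Math. Phys. 37 (1996), 4693.
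\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159 (2000), 179.
\end{thebibliography}

\end{document}
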